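\documentclass[11pt,a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newcommand{\vr}{\varrho}
\newcommand{\vrs}{\varrho^*}
\newcommand{\vu}{{\bf u}}
\newcommand{\vv}{{\bf v}}
\newcommand{\vw}{{\bf w}}
\newcommand{\vm}{{\bf m}}
\newcommand{\vg}{{\bf g}}
\newcommand{\vS}{{\bf S}}
\newcommand{\vE}{{\bf E}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Id}{{\rm I}}
\newcommand{\pt}{\partial_t}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\om}{\omega_\ell}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\one}{{\bf 1}}
\newcommand{\dd}{\,{\rm d}}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
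\theoremstyle{definition}
\newtheorem{df}{Definition}
\newtheorem{rmk}{Remark}

\title{\bf Two-phase compressible/incompressible flows\\ with unbounded congestion density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract:} We consider a viscous flow whose density $\vr$ cannot exceed a congestion density $\vrs$ carried by the flow. Degond, Minakowski and Zatorska constructed weak solutions for bounded $\vrs$. We construct them for unbounded and degenerate $\vrs$, up to and including the critical integrability: $L^{d/2}$ in dimension $d\ge3$ and $L\log L$ in the plane. The domain is any bounded connected open set, and the background pressure may depend on $\vrs$, vanish, or be non-monotone. The proof rests on a stability theorem for approximate solutions, obtained with Lipschitz test functions only. An example shows that the integrability assumption in this stability theorem is sharp.}

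\section{Introduction}

In macroscopic models of crowds, the size of the individuals enters as an upper bound on the density. Degond, Minakowski and Zatorska \cite{DMZ} let this bound vary from one individual to another and move with the crowd. Their existence theorem requires it to be bounded. The aim of this paper is to remove that restriction.

The unknowns are the density $\vr$, the velocity $\vu$, the congestion density $\vrs$ and the congestion pressure $\pi$. With $Z=\vr/\vrs$, they satisfy
\begin{subequations}\label{sys}
\begin{gather}
\pt\vr+\Div(\vr\vu)=0,\\
\pt(\vr\vu)+\Div(\vr\vu\otimes\vu)+\nabla\pi+\nabla p(Z,\vrs)-\Div\vS(\vu)=0,\\
\pt\vrs+\vu\cdot\nabla\vrs=0,\\
0\le\vr\le\vrs,\qquad \Div\vu=0\ \text{ in }\{\vr=\vrs\},\\
\pi\ge0,\qquad \pi=0\ \text{ in }\{\vr<\vrs\}
\end{gather}
\end{subequations}
in $Q_T=(0,T)\times\Omega$, and $\vu=0$ on $\partial\Omega$. Here $T<\infty$ is arbitrary, $\Omega\subset\R^d$, $d\ge1$, is bounded, open and connected, and
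\[
\vS(\vu)=\mu(\nabla\vu+\nabla^T\vu)+\lambda\Div\vu\,\Id,\qquad \mu>0,\quad\nu:=2\mu+\lambda>0 .
\]

The case $\vrs=1$ goes back to Lions and Masmoudi \cite{LM}. Perrin and Zatorska \cite{PZ} treated a threshold depending on $x$ only. Theorem 1 of \cite{DMZ} gives weak solutions of \eqref{sys} for $d\le3$, smooth $\Omega$, $p=Z^\gamma$ with $\gamma>1$, and an initial threshold $\vrs_0\in L^\infty(\Omega)$ which is constant in the vacuum. Its proof also uses a positive lower bound on $\vrs_0$. Pokorn\'y, Wr\'oblewska-Kami\'nska and Zatorska \cite{PWZ} dropped the background pressure and allowed inflow and outflow through a $C^2$ boundary, keeping both bounds on $\vrs_0$.

For two-fluid models without a constraint, the analogous comparability of the two densities was removed in \cite{VWY,Wen}, using a pressure that grows with each density. For the barotropic system in three dimensions, the exponent $3/2$ has recently been passed in \cite{HPZ,LZ}, again for a pressure $\vr^\gamma$. In \eqref{sys} a large density need not produce any pressure, so this source of estimates is not available.

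We assume that
\begin{equation}\label{P}
\begin{gathered}
p\in C([0,1]\times(0,\infty)),\quad p(0,\cdot)=0,\quad \{p(\cdot,r)\}_{r>0}\text{ is equicontinuous on }[0,1],\\
z\mapsto p(z,r)+Lz\ \text{ is nondecreasing, for some $L\ge0$ and all $r>0$.}
\end{gathered}
\end{equation}
This includes $p=0$ and $p=Z^\gamma$ for every $\gamma>0$. We put $H(z,r)=z\int_1^zp(s,r)s^{-2}\dd s$ and $H(0,r)=0$. Both $p$ and $H$ are bounded and continuous, and tend to zero as $z\to0$, uniformly in $r$.

The initial data are measurable functions such that
\begin{equation}\label{data}
0<\vrs_0<\infty,\quad 0\le\vr_0\le\vrs_0,\quad |\{\vr_0<\vrs_0\}|>0,\quad \vm_0=\vr_0\vu_0,\quad \vr_0|\vu_0|^2\in L^1(\Omega).
\end{equation}
We write $Z_0=\vr_0/\vrs_0$. The only condition on the size of $\vrs_0$ is
\begin{equation}\label{tail}
\lim_{k\to\infty}\vartheta(k)\int_{\{\vrs_0>k\}}\vr_0\dd x=0,\qquad
\vartheta(k)=\begin{cases}1,&d=1,\\ \log k,&d=2,\\ k^{d/2-1},&d\ge3.\end{cases}
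\end{equation}
It holds if $\vrs_0\in L^{d/2}(\Omega)$ for $d\ge3$, and if $\vrs_0\in L\log L(\Omega)$ for $d=2$. For $d=1$ it says that the mass is finite.

Functions are extended by zero outside $\Omega$, except for thresholds, which are extended by a positive constant. We say that $R$ solves the \emph{continuity equation} with datum $R_0$ if
\[
\int_0^T\!\!\!\int R\,(\pt\varphi+\vu\cdot\nabla\varphi)+\int R_0\varphi(0)=0\qquad\text{for all }\varphi\in C_c^\infty([0,T)\times\R^d).
\]
For the \emph{transport equation}, $\vu\cdot\nabla\varphi$ is replaced by $\Div(\varphi\vu)$. We fix a smooth radial probability density $\omega$ supported in the unit ball and set $\om=\ell^{-d}\omega(\cdot/\ell)$. Convolutions act in space only.

\begin{df}[Weak solution]\label{D1}
Let $0<\vrs<\infty$ and $0\le\vr\le\vrs$ a.e. We call $(\vr,\vu,\vrs,\pi)$ a weak solution of \eqref{sys} if the following conditions hold, for every bounded $b\in C(0,\infty)$.
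\begin{itemize}
\item[(i)] $\vr,Z,b(\vrs)\in C([0,T];L^1(\Omega))$, $\vu\in L^2(0,T;H^1_0(\Omega))$, $\vr|\vu|^2\in L^\infty(0,T;L^1(\Omega))$, and $\pi$ is a nonnegative Radon measure on $[0,T]\times\Omega$.
\item[(ii)] $\vr$ and $Z$ solve the continuity equation with data $\vr_0$ and $Z_0$, and $b(\vrs)$ solves the transport equation with datum $b(\vrs_0)$.
\item[(iii)] For all $\psi\in C_c^\infty([0,T)\times\Omega;\R^d)$,
\[
\int_{Q_T}\Big(\vr\vu\cdot\pt\psi+\big(\vr\vu\otimes\vu+p(Z,\vrs)\Id-\vS(\vu)\big):\nabla\psi\Big)+\int\Div\psi\dd\pi+\int_\Omega\vm_0\cdot\psi(0)=0 .
\]
\item[(iv)] $\Div\vu=0$ a.e. in $\{\vr=\vrs\}$, and for every compact $K\subset\Omega$
\begin{equation}\label{compl}
\lim_{\ell\to0}\int_{[0,T]\times K}(1-\om*Z)\dd\pi=0 .
\end{equation}
\end{itemize}
\end{df}

Our main result is the following.

\begin{thm}\label{T1}
Assume \eqref{P}, \eqref{data} and \eqref{tail}. Then \eqref{sys} has a weak solution such that, for a.e. $t\in(0,T)$,
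\begin{equation}\label{energy}
\int_\Omega\Big(\tfrac12\vr|\vu|^2+H(Z,\vrs)\Big)(t)+\int_0^t\!\!\int_\Omega\vS(\vu):\nabla\vu\le\int_\Omega\Big(\tfrac12\vr_0|\vu_0|^2+H(Z_0,\vrs_0)\Big).
\end{equation}
The function $\vrs$ lies between the essential infimum and supremum of $\vrs_0$. If $\Omega$ is Lipschitz, the measure $\pi$ is finite.
\end{thm}

\begin{rmk}
By \eqref{compl}, $\omega_{\ell_j}*Z\to1$ holds $\pi$-a.e. along some sequence $\ell_j\to0$. Hence the Borel representative $\limsup_j\omega_{\ell_j}*Z$ of $Z$ satisfies $(1-Z)\pi=0$ as an identity of measures. For bounded $\vrs$, the product $Z\pi$ is defined in \cite{DMZ} by duality, using the regularity of $\pt Z$ in $H^{-1}$. Condition \eqref{compl} gives the constraint in that sense too, since $\om*Z\to Z$ in $W^{1,2}(0,T;H^{-1})$ and in every $L^q$, $q<\infty$.
\end{rmk}

\begin{rmk}
The measure $\pi$ may charge $\{t=0\}$, and this cannot be avoided. Suppose that $\vrs_0=1$, and that $\vr_0=1$ and $\Div\vm_0<0$ in a ball. Without an initial impulse, the continuity equation would push $\vr$ above $1$.
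\end{rmk}

We obtain Theorem \ref{T1} from a stability result for the following class of approximations.

\begin{df}[Approximating sequence]\label{D2}
Let $0\le Z_n\le1$ and $0<\vrs_n<\infty$. Put $\vr_n=Z_n\vrs_n$, $p_n=p(Z_n,\vrs_n)$ and $\vm_n=\vr_n\vw_n$. We call $(Z_n,\vrs_n,\vu_n,\vw_n,\pi_n)$ an approximating sequence if:
\begin{itemize}
\item[(A1)] For every bounded $b\in C(0,\infty)$, $Z_nb(\vrs_n)$ solves the continuity equation with velocity $\vu_n$ and datum $Z_{0,n}b(\vrs_{0,n})$. Moreover $Z_{0,n}\to Z_0$ and $\vrs_{0,n}\to\vrs_0$ in measure on $\Omega$.
\item[(A2)] $\vu_n$ is bounded in $L^2(0,T;H^1_0(\Omega))$, $\vr_n|\vw_n|^2$ is bounded in $L^\infty(0,T;L^1(\Omega))$, and $\vr_n|\vu_n-\vw_n|^2\to0$ in $L^1(Q_T)$.
\item[(A3)] $0\le\pi_n\in L^1(Q_T)$, and $\int_{\{Z_n\le z\}}\pi_n\to0$ for every $z<1$.
\item[(A4)] $\vm_n\in C_w([0,T];L^1(\Omega))$ and $\vm_n(0)\to\vm_0$ in $L^1(\Omega)$. There are tensors $\vE_n\to0$ in $L^1(Q_T)$ such that, for $0\le s<t\le T$ and $\psi\in C_c^\infty([s,t]\times\Omega;\R^d)$,
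\begin{equation}\label{momn}
\Big[\int_\Omega\vm_n\cdot\psi\Big]_s^t=\int_s^t\!\!\int_\Omega\vm_n\cdot\pt\psi+\big(\vm_n\otimes\vu_n+(\pi_n+p_n)\Id-\vS(\vu_n)-\vE_n\big):\nabla\psi .
\end{equation}
\end{itemize}
\end{df}

No bound on $\pi_n$ is assumed. The singular pressure approximation of \cite{DMZ} corresponds to $\vw_n=\vu_n$, $\vE_n=0$ and $\pi_n=\ep_nZ_n^\alpha(1-Z_n)^{-\beta}$. We allow $\vw_n\neq\vu_n$ and $\vE_n\ne0$ in order to cover a time discretization.

\begin{thm}\label{T2}
Assume \eqref{P} and \eqref{data}. Consider an approximating sequence such that
\begin{equation}\label{tailn}
\lim_{k\to\infty}\vartheta(k)\sup_n\int_{\{\vrs_{0,n}>k\}}Z_{0,n}\vrs_{0,n}\dd x=0 .
\end{equation}
Then there is a weak solution $(\vr,\vu,\vrs,\pi)$ of \eqref{sys} such that, along a subsequence,
\[
Z_n\to Z\ \text{ and }\ \vr_n\to\vr\quad\text{strongly in }L^1(Q_T),\qquad \vu_n\to\vu\quad\text{weakly in }L^2(0,T;H^1_0(\Omega)),
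\]
and $\pi_n\to\pi$ in duality with $C_c([0,T]\times\Omega)$.
\end{thm}

The limit zero in \eqref{tailn} cannot be replaced by any positive number.

\begin{thm}\label{T3}
Let $d\ge2$, $\Omega=B(0,2)$, $p=Z^\gamma$ with $\gamma>1$, and $\ep>0$. There are bounded data satisfying \eqref{data} and an approximating sequence with
\[
\sup_{k\ge2}\ \vartheta(k)\sup_n\int_{\{\vrs_{0,n}>k\}}Z_{0,n}\vrs_{0,n}\dd x\le\ep
\]
for which the conclusion of Theorem \ref{T2} is false.
\end{thm}

Theorem \ref{T3} concerns stability and not existence. Whether finite mass and energy suffice for existence when $d\ge2$ is not decided here.

Under \eqref{tail} the flux $\vr\vu\otimes\vu$ is only known to be integrable. The Bogovskii field and the field $\nabla\Delta^{-1}Z$, which give the pressure bound and the effective flux identity in \cite{DMZ}, have unbounded gradients in general and cannot be paired with it. We proceed differently. On a short time interval we extend the flow from a large set of particles to a map that is Lipschitz close to the identity; the starting point is the estimate of Crippa and De Lellis \cite{CDL}. In these coordinates the time integral of the effective flux solves a Poisson equation whose error term is small in $L^1$. The sign of $\pi$ then turns the weak type $(1,1)$ estimate into an $L^1$ estimate. This use of positivity comes from geometric measure theory, see \cite{Al,DPR} and the quantitative version in \cite{BW}.

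Section \ref{S2} constructs an approximating sequence. In Section \ref{S3} we bound the pressure and prove that $Z_n$ converges strongly. Section \ref{S4} completes the proofs of Theorems \ref{T1} and \ref{T2}. Section \ref{S5} contains the example.

\section{The existence of approximate solutions}\label{S2}

\subsection{A weighted inequality}

The conditions \eqref{tail} and \eqref{tailn} are used through the next lemma. Its proof is Maz'ya's truncation argument \cite{Maz}.

\begin{lemma}\label{Lw}
Let $\theta:[2,\infty)\to(0,\infty)$ decrease to zero. There is a bounded nondecreasing function $\eta$ with $\eta(0+)=0$, depending only on $\theta$ and $\Omega$, with the following property. If $0\le\vr\le\vrs$ in $\Omega$ and $\vartheta(k)\int_{\{\vrs>k\}}\vr\le\theta(k)$ for all $k\ge2$, then
\begin{equation}\label{form}
\int_A\vr\,v^2\le\eta(|A|)\,\|v\|_{H^1(\R^d)}^2\qquad\text{for all measurable $A$ and all }v\in H^1(\R^d).
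\end{equation}
\end{lemma}

\begin{proof}
Fix $k\ge2$ and a ball $B_0\supset\overline\Omega$. For $A\subset B_0$ of positive measure put $\mathfrak m(A)=\int_{A\cap\{\vrs>k\}}\vr$. Then
\[
\mathfrak m(A)\le\theta(k)/\vartheta(k),\qquad \mathfrak m(A)\le j|A|+\theta(k)/\vartheta(j)\quad\text{whenever }\vartheta(j)>0 .
\]
For $j\ge k$ the second bound follows by splitting at $\vrs=j$, and for $j<k$ it follows from the first.

Let $c(A)$ be $1$, $1/\log(e^2|B_0|/|A|)$ or $|A|^{1-2/d}$, for $d=1$, $d=2$ or $d\ge3$ respectively. We claim that $\mathfrak m(A)\le\ep_kc(A)$ with $\ep_k\to0$. For $d=1$ this is the first bound. For $d\ge3$ take $j=(\theta(k)/|A|)^{2/d}$, which gives $\ep_k=2\theta(k)^{2/d}$. For $d=2$ let $\Lambda=1/c(A)$. If $\Lambda\le\log k$, then $\Lambda\mathfrak m(A)\le\theta(k)$. Otherwise $j=e^{\Lambda/2}$ gives
\[
\Lambda\mathfrak m(A)\le C\Lambda e^{-\Lambda/2}+2\theta(k)\le Ck^{-1/4}+2\theta(k).
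\]

After a cut-off we may assume $v\in H_0^1(B_0)$. For $i\in\mathbb Z$ let $A_i=\{|v|>2^i\}$ and $v_i=\min\{(|v|-2^{i-1})_+,2^{i-1}\}$. The Sobolev inequality, or Trudinger's inequality if $d=2$, gives $4^ic(A_i)\le C\|\nabla v_i\|_{L^2}^2$ whenever $|A_i|>0$. Hence
\[
\int_{\{\vrs>k\}}\vr v^2\le\sum_i4^{i+1}\mathfrak m(A_i)\le C\ep_k\|\nabla v\|_{L^2}^2 .
\]
By the H\"older and Sobolev inequalities, $\int_{A\cap\{\vrs\le k\}}\vr v^2\le Ck|A\cap\Omega|^a\|v\|_{H^1}^2$ for some $a=a(d)>0$. We take $\eta(s)=C\inf_{k\ge2}(\ep_k+k\min\{s,|\Omega|\}^a)$.
\end{proof}

The rest of this section proves the following.

\begin{prop}\label{Pex}
Under the assumptions of Theorem \ref{T1} there is an approximating sequence with $Z_{0,n}=(1-\frac1n)Z_0$ and $\vrs_{0,n}=\vrs_0$ such that, for a.e. $t$,
\begin{equation}\label{enn}
\int_\Omega\Big(\tfrac12\vr_n|\vu_n|^2+H(Z_n,\vrs_n)\Big)(t)+\int_0^t\!\!\int_\Omega\vS(\vu_n):\nabla\vu_n\le\int_\Omega\Big(\tfrac12\vr_0|\vu_0|^2+H(Z_{0,n},\vrs_0)\Big)+\frac Cn .
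\end{equation}
\end{prop}

\subsection{Formulation of the discrete problem}

Fix $n\ge2$. Let $h$ be a small time step with $T/h\in\mathbb N$ and $hn\le1/4$, and put $t_i=ih$. A superscript $i$ on $Z,\vr,\vrs,p,\vw$ denotes the value of the $n$-th approximation at time $t_i$. We start from $Z_{0,n}$, $\vrs_0$ and $\vw^0=\vu_0$.

As in time-stepping schemes for inelastic contacts \cite{Mau}, we impose the constraint on the velocity in linearized form. Let $\vv^i$ minimize
\[
J(\vv)=\frac1{2h}\int\vr^i|\vv-\vw^i|^2+\frac12\int\vS(\vv):\nabla\vv-\int p^i\Div\vv
\]
over the closed convex set
\[
\mathcal K=\{\vv\in H_0^1(\Omega):\ |\nabla\vv|\le n,\quad\Div\vv\ge-n(1-Z^i)\ \text{ a.e.}\}.
\]
This set contains $0$ if $Z^i\le1$. We have $\int\vS(\vv):\nabla\vv\ge\min\{\mu,\nu\}\|\nabla\vv\|_{L^2}^2$. The steps below preserve the mass of each set $\{\vrs_n>k\}$, so $J$ is continuous on $H^1_0(\Omega)$ by Lemma \ref{Lw}. Thus $\vv^i$ exists and is unique.

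For $t\in(t_i,t_{i+1}]$ the map $\Phi_t(x)=x+(t-t_i)\vv^i(x)$ is a bi-Lipschitz homeomorphism of $\R^d$, equal to the identity a.e. outside $\Omega$. We define
\begin{gather*}
Z_n(t,\Phi_t)=\frac{Z^i}{\det\nabla\Phi_t},\qquad\vrs_n(t,\Phi_t)=\vr^{*i},\\
\vu_n(t,\Phi_t)=\vv^i,\qquad\vw_n(t,\Phi_t)=\vw^i+\frac{t-t_i}h(\vv^i-\vw^i).
\end{gather*}
A function in $H^1(\R^d)$ whose modulus is bounded by a function in $H_0^1(\Omega)$ belongs to $H_0^1(\Omega)$. Since $|\vu_n(t)|\le2|\vv^i|$, this gives $\vu_n(t)\in H_0^1(\Omega)$. Likewise $\psi\circ\Phi_t\in H_0^1(\Omega)$ for $\psi\in C_c^\infty(\Omega)$, because $|\psi\circ\Phi_t|\le|\psi|+C|\vv^i|$. Property (A1) follows by a change of variables.

We check that $Z_n$ stays below one. With $C_0=C_0(d)$,
\[
\det\nabla\Phi_t\ge1-hn(1-Z^i)-C_0h^2n^2 .
\]
Put $y_n=n^{-1}e^{-4nT}$ and take $h$ so small that $C_0hn\le y_n$. If $1-Z^i\ge y_n$, then $\det\nabla\Phi_t\ge1-2hn(1-Z^i)$, and so $1-Z_n(t,\Phi_t)\ge(1-2hn)(1-Z^i)$. As $1-Z^0\ge1/n$ and $(1-2hn)^{T/h}\ge e^{-4nT}$, induction gives
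\begin{equation}\label{gap}
1-Z_n\ge y_n\quad\text{in }Q_T .
\end{equation}

\subsection{The multipliers and the energy estimate}

Let $\vv_j$ minimize, over $H^1_0(\Omega)$,
\[
J(\vv)+\frac j2\int(|\nabla\vv|-n)_+^2+\frac j2\int\big(\Div\vv+n(1-Z^i)\big)_-^2,
\]
where $a_-=\max\{-a,0\}$. The minimum is at most $J(\vv^i)$. Hence $\vv_j$ is bounded, and its weak limit points as $j\to\infty$ lie in $\mathcal K$. By lower semicontinuity $\vv_j\rightharpoonup\vv^i$ and $J(\vv_j)\to J(\vv^i)$, so $\vv_j\to\vv^i$ strongly in $H_0^1(\Omega)$. The Euler--Lagrange equation is
\[
\frac1h\int\vr^i(\vv_j-\vw^i)\cdot\psi+\int\big(\vS(\vv_j)+\Sigma_j-(p^i+\varpi_j)\Id\big):\nabla\psi=0,
\]
where $\Sigma_j=j(|\nabla\vv_j|-n)_+\nabla\vv_j/|\nabla\vv_j|$ and $\varpi_j=j(\Div\vv_j+n(1-Z^i))_-\ge0$. These satisfy
\[
\Sigma_j:\nabla\vv_j\ge n|\Sigma_j|,\qquad-\varpi_j\Div\vv_j\ge n(1-Z^i)\varpi_j .
\]
We test with $\vv_j$, choose $j$ large, and set $\Sigma^i=\Sigma_j$ and $\pi^i=\varpi_j$. By the strong convergence,
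\begin{multline}\label{de}
\frac1{2h}\int\vr^i\big(|\vv^i|^2-|\vw^i|^2+|\vv^i-\vw^i|^2\big)+\int\vS(\vv^i):\nabla\vv^i\\
+n\int\big(|\Sigma^i|+(1-Z^i)\pi^i\big)\le\int p^i\Div\vv^i+\frac1n .
\end{multline}
Every $f\in L^1(\Omega)$ is the divergence of a field whose $L^1(\Omega)$ norm is at most $\diam\Omega\,\|f\|_{L^1}$: integrate in $x_1$. We apply this to $h^{-1}\vr^i(\vv_j-\vv^i)$. For $j$ large and all Lipschitz $\psi\in H_0^1(\Omega)$ we get
\begin{equation}\label{dm}
\frac1h\int\vr^i(\vv^i-\vw^i)\cdot\psi+\int{\bf T}^i:\nabla\psi=0,\qquad{\bf T}^i=\vS(\vv^i)-(p^i+\pi^i)\Id+\Sigma^i+{\bf R}^i,
\end{equation}
with $\|{\bf R}^i\|_{L^1(\Omega)}\le1/n$.

Since $\int\vr^i|\vv^i|^2=\int\vr^{i+1}|\vw^{i+1}|^2$ and $p$ is bounded, summing \eqref{de} gives
\begin{equation}\label{db}
\max_i\int\vr^i|\vw^i|^2+\sum_i\int\vr^i|\vv^i-\vw^i|^2+h\sum_i\int\Big(|\nabla\vv^i|^2+n|\Sigma^i|+n(1-Z^i)\pi^i\Big)\le C,
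\end{equation}
with $C$ independent of $n$ and $h$. By \eqref{gap} we also have $h\sum_i\int\pi^i\le C/(ny_n)$, independently of $h$.

\subsection{Return to continuous time}

Define $\pi_n$ and $\vE_n$ by
\[
\pi_n(t,\Phi_t)=\pi^i,\qquad\big(\vS(\vu_n)-(p_n+\pi_n)\Id+\vE_n\big)(t,\Phi_t)=\frac{{\bf T}^i(\nabla\Phi_t)^T}{\det\nabla\Phi_t}.
\]
Differentiate $\int\vm_n\cdot\psi=\int\vr^i\vw_n(t,\Phi_t)\cdot\psi(t,\Phi_t)$ in time and use \eqref{dm} with the test function $\psi(t,\Phi_t)$. This gives \eqref{momn}. The functions $\vm_n(t)$ are equi-integrable by \eqref{form} and \eqref{db}, so $\vm_n\in C_w([0,T];L^1)$.

We have $|\nabla\Phi_t-\Id|+|Z_n(t,\Phi_t)-Z^i|\le Chn$, and therefore
\[
|\vE_n(t,\Phi_t)|\le C\big(|\Sigma^i|+|{\bf R}^i|+hn(n+\pi^i)+|p_n(t,\Phi_t)-p^i|\big).
\]
By \eqref{P} and the bounds above, we can choose $h=h(n)$ so small that
\[
\int_{Q_T}\big(|\vE_n|+(1-Z_n)\pi_n+\vr_n|\vu_n-\vw_n|^2\big)\le C/n .
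\]
Together with \eqref{db}, this proves (A2)--(A4).

Finally, sum \eqref{de} up to and including the step containing $t$. Since $|\nabla\vv^i|\le n$, the viscous and pressure sums differ from the corresponding integrals over $(0,t)$ by at most $1/n$, after decreasing $h$. Thus
\[
\frac12\int\vr_n|\vu_n|^2(t)+\int_0^t\!\!\int\vS(\vu_n):\nabla\vu_n\le\frac12\int\vr_0|\vu_0|^2+\int_0^t\!\!\int p_n\Div\vu_n+\frac Cn .
\]
Along a.e. particle path, $\vrs_n$ is constant and $\dot Z_n=-Z_n\Div\vu_n$. Hence $\frac{\rm d}{{\rm d}t}\int H(Z_n,\vrs_n)=-\int p_n\Div\vu_n$. This gives \eqref{enn} and proves Proposition \ref{Pex}. \qed

\section{Passage to the limit $n\to\infty$}\label{S3}

We now consider any sequence as in Theorem \ref{T2}. By (A1), the distribution of $\vrs_n(t)$ under the measure $Z_n(t)\dd x$ is the same for a.e. $t$ as at $t=0$. Hence $\vr_n(t)$ satisfies \eqref{form} with one function $\eta$, for all $n$ and a.e. $t$. By (A2),
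\begin{equation}\label{mform}
\int_A|\vm_n(t)|\,|v|\le C\eta(|A|)^{1/2}\|v\|_{H^1(\R^d)} .
\end{equation}
Weak continuity extends this to every $t$. All coefficients in \eqref{momn} are integrable. By mollification, \eqref{momn} therefore holds for Lipschitz $\psi$ with compact support in $[s,t]\times\Omega$.

\subsection{First convergences and the congestion density}\label{S31}

We use the following facts from the theory of DiPerna and Lions \cite{DL,Li}, for $\vu\in L^2(0,T;H_0^1(\Omega))$.
\begin{itemize}
\item Bounded solutions of the continuity or transport equation belong to $C([0,T];L^1_{\rm loc})$. Their mollifications solve the same equation up to a remainder that tends to zero in $L^1(0,T;L^1_{\rm loc})$.
\item Consequently the chain rule holds for $C^1$ functions of finitely many such solutions. In particular, if $R$ solves the continuity equation and $\sigma$ the transport equation, then $R\sigma$ and $|R|$ solve the continuity equation. Bounded solutions of the latter supported in $\overline\Omega$ are thus unique.
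\item For a bounded datum, the transport equation has a solution with the same bounds. It is obtained by smoothing $\vu$.
\end{itemize}

We pass to subsequences without relabelling. Then $\vu_n\rightharpoonup\vu$ in $L^2(0,T;H_0^1)$. Put $\sigma_n=\vrs_n/(1+\vrs_n)$ and $\sigma_0=\vrs_0/(1+\vrs_0)$. By (A1), for $j=0,1,2$ the sequence $Z_n\sigma_n^j$ converges in $C_w([0,T];L^2)$, hence strongly in $L^2(0,T;H^{-1}(\R^d))$. Its limit solves the continuity equation with velocity $\vu$ and datum $Z_0\sigma_0^j$. We call $Z$ the limit for $j=0$. Then $0\le Z\le1$, $\int Z(t)=\int Z_0$, and $\om*Z_n\to\om*Z$ uniformly for each $\ell$.

Let $\sigma$ solve the transport equation with datum $\sigma_0$ and the same bounds. The functions $b$ for which $b(\sigma)$ solves this equation with datum $b(\sigma_0)$ form a class that contains $C^1[0,1]$ and is closed under bounded pointwise limits. It therefore contains all bounded Borel functions. As $0<\sigma_0<1$, we may replace the values $0$ and $1$ of $\sigma$ by a constant in $(0,1)$ lying between the essential bounds of $\sigma_0$. Then
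\[
\vrs=\sigma/(1-\sigma)
\]
has all the properties required of it in Definition \ref{D1} and Theorem \ref{T1}.

The next argument is that of \cite{VWY,NP}. By uniqueness, the limit of $Z_n\sigma_n^j$ is $Z\sigma^j$. Expanding the square, we find $\int_{Q_T}Z_n(\sigma_n-\sigma)^2\to0$. So $\one_{\{Z_n\ge z\}}(\vrs_n-\vrs)\to0$ in measure for each $z>0$. It follows that
\begin{equation}\label{freeze}
f(Z_n,\vrs_n)-f(Z_n,\vrs)\to0\quad\text{in }L^1(Q_T)
\end{equation}
for every bounded continuous $f$ such that $\sup_r|f(z,r)|\to0$ as $z\to0$.

\subsection{A Lipschitz extension of the flow}

Let $M$ be the centred maximal operator in space. It is of weak type $(1,1)$, bounded on $L^2$, and bounded on $H^1(\R^d)$ by Kinnunen's theorem \cite{Ki}. For smooth $\vv$ we have (see \cite{CDL})
\begin{equation}\label{point}
|\vv(x)-\vv(y)|\le C|x-y|\big(M\nabla\vv(x)+M\nabla\vv(y)\big).
\end{equation}

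\begin{lemma}\label{Lf}
There are $\delta_0\in(0,1/8)$ and $C$, depending only on $d$, with the following property. Let $I=[s,s+\tau]$, $\vv\in C_c^\infty(\R\times\R^d;\R^d)$, $\alpha=\int_I\|\vv\|_{H^1}\dd t$ and $0<\delta\le\delta_0$. Let $X(t,a)$ be the flow of $\vv$ with $X(s,a)=a$. Then there are an open set $\cB\subset\R^d$ and a Lipschitz map $Y:I\times\R^d\to\R^d$, with $Y(s,a)=a$, such that
\begin{itemize}
\item[(a)] $|\cB|^{1/2}\le C\alpha/\delta$, $\ |\nabla Y-\Id|\le C\delta\le\frac12$, and $|Y(t,a)-a|\le C\alpha^{2/(d+2)}$;
\item[(b)] $Y=X$ and $|\det\nabla X-1|\le C\delta$ for $a\notin\cB$;
\item[(c)] $|\pt Y(t,a)|\le C\,M\vv(t,Y(t,a))$.
\end{itemize}
\end{lemma}

\begin{proof}
The function $g=M\nabla\vv$ is continuous, so the set
\[
\cG=\Big\{a:\int_Ig(t,X(t,a))\dd t\le\delta\Big\}
\]
is closed. For $a\notin\cG$ let $t(a)$ be the first time at which this integral reaches $\delta$. For $t\le t(a)$ we have $\det\nabla X\ge e^{-C\delta}\ge1/2$. Hence, for $A\subset\cG^c$ of finite measure,
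\[
\delta|A|=\int_I\int_A\one_{\{t\le t(a)\}}\,g(t,X)\dd a\dd t\le(2|A|)^{1/2}\int_I\|g\|_{L^2}\dd t .
\]
Thus $|\cG^c|^{1/2}\le C\alpha/\delta$. On $\cG$ we have $|\det\nabla X-1|\le C\delta$. By \eqref{point} and Gronwall's lemma, $\xi(t,a)=X(t,a)-a$ satisfies
\begin{equation}\label{xi}
|\xi(t,a)-\xi(t,b)|\le C\delta|a-b|\qquad\text{for }a,b\in\cG .
\end{equation}

Let $\cB=\{M\one_{\cG^c}>1/2\}$. This set is open, contains $\cG^c$, and satisfies $|\cB|\le C|\cG^c|$. For $a\in\R^d$ let $a^*$ be a nearest point of $\cB^c$, and put $r=r(a)=|a-a^*|$. We set $\zeta=\xi$ outside $\cB$. For $a\in\cB$ we set
\[
\zeta(t,a)=\int_\cG\kappa(a,b)\,\xi(t,b)\dd b,\qquad\kappa(a,b)=\frac{(3r(a)-|a-b|)_+}{\int_\cG(3r(a)-|a-b'|)_+\dd b'} .
\]
The set $\cG$ fills at least half of $B(a^*,r)\subset B(a,2r)$, so the denominator is comparable to $r^{d+1}$. Therefore $\kappa\le Cr^{-d}$ and $|\nabla_a\kappa|\le Cr^{-d-1}$. Subtracting $\xi(t,a^*)$ under the integral and using \eqref{xi}, we get
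\[
|\zeta(t,a)-\xi(t,a^*)|\le C\delta r(a),\qquad|\nabla\zeta|\le C\delta\quad\text{in }\cB .
\]
If a segment $[a,a']$ lies in $\cB$, the second bound gives $|\zeta(t,a)-\zeta(t,a')|\le C\delta|a-a'|$. Otherwise $r(a),r(a')\le|a-a'|$, and the same estimate follows from the first bound and \eqref{xi}.

Put $Y=a+\zeta$. For small $\delta_0$, each $Y(t,\cdot)$ is a bi-Lipschitz homeomorphism of $\R^d$. Also $|\pt Y|\le\|\vv\|_{L^\infty}$, and (b) holds. Property (c) is clear outside $\cB$. If $a\in\cB$ and $b\in\cG\cap B(a,3r)$, then $|X(t,b)-Y(t,a)|\le4r$. So
\[
|\pt Y(t,a)|\le Cr^{-d}\int_{\cG\cap B(a,3r)}|\vv(t,X(t,b))|\dd b\le Cr^{-d}\int_{B(Y(t,a),4r)}|\vv(t,x)|\dd x,
\]
which is (c). It implies $\|\zeta(t)\|_{L^2}\le C\alpha$. As $\zeta(t)$ is $1$-Lipschitz, $\|\zeta(t)\|_{L^\infty}^{d+2}\le C\|\zeta(t)\|_{L^2}^2$, which completes (a).
\end{proof}

\subsection{An $L^1$ estimate for the Poisson equation}

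Let $\Gamma$ be the fundamental solution of $\Delta$, and put $\Gamma_\ell=\Gamma-\om*\Gamma$. By the mean value property, $\Gamma_\ell$ vanishes for $|x|>\ell$. Moreover
\begin{equation}\label{Gam}
\Delta(\Gamma_\ell*f)=f-\om*f,\qquad\|\nabla\Gamma_\ell\|_{L^1}=C\ell .
\end{equation}

\begin{lemma}\label{Ls}
Let $O$ be bounded and open. Let $\Pi,\EE,\vg\in L^1(O)$ with $\Pi\ge0$, and let $P\in L^2(O)$. Assume that $\cF=\Pi+P$ satisfies
\begin{equation}\label{poisson}
\int_O\big(\cF\Delta\phi+\EE:\nabla^2\phi\big)=\int_O\vg\cdot\nabla\phi\qquad\text{for all }\phi\in C_c^\infty(O).
\end{equation}
Let $\chi$ be Lipschitz, $0\le\chi\le1$, with $\dist(\supp\chi,O^c)>2\ell$. Put $\cA=\|\Pi\|_{L^1}+|O|^{1/2}\|P\|_{L^2}$. Then
\[
\int\chi\,|\cF-\om*\cF|\le C\Big(\|\EE\|_{L^1}^{1/3}\cA^{2/3}+\ell\|\vg\|_{L^1}+\ell\|\nabla\chi\|_{L^\infty}\cA\Big),
\]
where $C$ depends only on $d$ and $\omega$.
\end{lemma}

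\begin{proof}
We extend all functions by zero. After mollifying at a scale much smaller than $\ell$, we may assume that they are smooth and that the equation holds within distance $3\ell/2$ of $\supp\chi$. Put $R=\cF-\om*\cF$. On $\supp\chi$,
\[
|R|\le|\mathcal T\EE|+|\nabla\Gamma_\ell|*|\vg|,\qquad\mathcal T\EE:=\Gamma_\ell*\Div\Div\EE=\Delta^{-1}\Div\Div(\EE-\om*\EE).
\]
The double Riesz transforms are of weak type $(1,1)$ \cite{St}. Hence Kolmogorov's inequality gives $\int_A|\mathcal T\EE|^{1/2}\le C|A|^{1/2}\|\EE\|_{L^1}^{1/2}$. By the support property of $\Gamma_\ell$, the norm may be taken over the $\ell$-neighbourhood $A_\ell$ of $A$. Since $\min\{a,b\}\le a^{1/3}b^{2/3}$, H\"older's inequality yields, for $f\ge0$,
\begin{equation}\label{kol}
\int_A\min\{|\mathcal T\EE|,f\}\le C\|\EE\|_{L^1(A_\ell)}^{1/3}\big(|A|^{1/2}\|f\|_{L^2(A)}\big)^{2/3}.
\end{equation}

As $\Pi\ge0$, we also have $R_-\le\om*\Pi+|P|+\om*|P|$. So, on $\supp\chi$,
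\[
R_-\le\min\{|\mathcal T\EE|,\om*\Pi\}+\min\{|\mathcal T\EE|,|P|+\om*|P|\}+|\nabla\Gamma_\ell|*|\vg| .
\]
For the second term we use \eqref{kol} with $A=O$. For the first we use it on each cube $Q$ of a grid of side $\ell$, where $|Q|^{1/2}\|\om*\Pi\|_{L^2(Q)}\le C\|\Pi\|_{L^1(3Q)}$, and sum by H\"older's inequality. The result is
\[
\int\chi R_-\le C\|\EE\|_{L^1}^{1/3}\cA^{2/3}+C\ell\|\vg\|_{L^1}.
\]
To conclude, note that $|R|=2R_-+R$ and that $|\int\chi R|=|\int\cF(\chi-\om*\chi)|\le\ell\|\nabla\chi\|_{L^\infty}\cA$.
\end{proof}

\subsection{The effective flux}

Put $q_n=p_n-\nu\Div\vu_n$ and $F_n=\pi_n+q_n$. The next proposition replaces the effective flux identity of Lions \cite{Li}. It is normalized so that it will also give the bound on the pressure.

\begin{prop}\label{Pk}
Let $U\Subset\Omega$ be open, $\chi\in C_c^\infty(U)$, $0\le\chi\le1$, and $t_*\in(0,T]$. Put $N_n=1+\int_0^T\!\int_U\pi_n$. Then
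\[
\lim_{\ell\to0}\ \limsup_{n\to\infty}\ \frac1{N_n}\Big|\int_0^{t_*}\!\!\!\int\chi\,F_n\,(Z_n-\om*Z_n)\Big|=0 .
\]
\end{prop}

\begin{proof}
Choose a compact neighbourhood $K$ of $\supp\chi$ and an open set $U'$ with $K\subset U'\Subset U$. The parameters are chosen in the following order:
\begin{itemize}
\item $\delta\le\delta_0$ is arbitrary;
\item $\tau$ is small depending on $\delta$, with $t_*/\tau\in\mathbb N$;
\item $\ell$ is any sufficiently small and $n$ any sufficiently large number, depending on $\delta$ and $\tau$;
\item $\vv\in C_c^\infty(Q_T)$ is close to $\vu_n$ in $L^2(0,T;H^1)$, depending on all of these, and in any case within distance $\delta$.
\end{itemize}
Constants $C$ do not depend on these parameters. We drop the index $n$ and show that the integral is at most $C\delta^{1/3}N$ in modulus.

Divide $[0,t_*]$ into intervals $I=[s,s+\tau]$ and apply Lemma \ref{Lf} to $\vv$ on each of them. Since $\sum_I\alpha_I\le C$ and $\alpha_I\le C\sqrt\tau$,
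\begin{equation}\label{bad}
\sum_I|\cB_I|^{1/2}\le C/\delta,\qquad\max_I|\cB_I|\le C\tau/\delta^2 .
\end{equation}
We often omit the index $I$, and write $\widehat f(t,a)=f(t,Y(t,a))$. For small $\tau$, Lemma \ref{Lf}(a) gives $Y(t,U')\subset U$, $\supp\widehat\chi(t)\subset K$ and $|\widehat\chi-\chi|\le\delta$.

\medskip\noindent\emph{Step 1: the stationary equation.} Define
\[
\Pi=\int_I\widehat\pi\dd t,\qquad P=\int_I\widehat q\dd t,\qquad\cF=\Pi+P,\qquad\vg=(\widehat\vm\det\nabla Y)(s+\tau)-\vm(s).
\]
We have $\|\vg\|_{L^1}\le C$ and
\begin{equation}\label{AI}
\sum_I\cA_I\le CN,\qquad\text{where }\ \cA_I=\|\Pi\|_{L^1(U')}+\int_I\|\widehat q\|_{L^2}\dd t .
\end{equation}
For $\phi\in C_c^\infty(U')$ we use in \eqref{momn} the Lipschitz field given by $\psi(t,Y(t,a))=\nabla\phi(a)$. Changing variables, we obtain
\[
\int\vg\cdot\nabla\phi=\int\!\!\int_I\Big(\widehat\vm\otimes(\widehat\vu-\pt Y)+(\widehat\pi+\widehat p)\Id-\widehat{\vS(\vu)}-\widehat\vE\Big)\operatorname{cof}\nabla Y:\nabla^2\phi\dd t\dd a .
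\]
Here $\operatorname{cof}\nabla Y=\Id+O(\delta)$ and $\nabla\widehat\vu=\widehat{\nabla\vu}\,(\Id+O(\delta))$. Integration by parts gives $\int\vS(\widehat\vu):\nabla^2\phi=\nu\int\Div\widehat\vu\,\Delta\phi$. Hence \eqref{poisson} holds in $U'$, with a tensor $\EE$ which by Lemma \ref{Lf}(b),(c) satisfies
\[
|\EE|\le C\int_I\Big(\delta\big(1+\widehat\pi+|\widehat{\nabla\vu}|\big)+|\widehat\vE|+|\widehat\vm|\,|\widehat\vu-\widehat\vv|+\one_\cB|\widehat\vm|\,\widehat{M\vv}\Big)\dd t .
\]
We return to the variable $x$ and use \eqref{mform}, \eqref{bad} and $\|M\vv\|_{H^1}\le C\|\vv\|_{H^1}$. For $\tau$ small and $n$ large this gives
\begin{equation}\label{EI}
\sum_I\|\EE_I\|_{L^1(U')}\le C\Big(\delta N+\|\vE\|_{L^1(Q_T)}+\eta(C\tau/\delta^2)^{1/2}\Big)\le C\delta N .
\end{equation}

\medskip\noindent\emph{Step 2: the pressure near $\cB$.} We claim that
\begin{equation}\label{near}
\sum_I\int_K\Pi_I\,M\one_{\cB_I}\le C\delta^{1/3}N .
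\end{equation}
Consider the open sets $\cB'=\{M\one_\cB>\delta\}$ and $O=\{M\one_{\cB'}>\delta^{d+1}\}$. Then $\cB'\subset O$ and $|O|\le C\delta^{-d-2}|\cB|$. Put $r_O=\dist(\cdot,O^c)$.

Take a Whitney decomposition of $O$ into cubes $Q$ with $\diam Q\le\dist(Q,O^c)\le4\diam Q$, see \cite{St}, and let $l_Q$ be the side of $Q$. The cubes $2Q$ lie in $O$, have bounded overlap, and $r_O\ge l_Q/2$ on $2Q$. Each $Q$ lies in a ball of radius $Cl_Q$ centred at a point of $O^c$, so
\[
|\cB'\cap Q|\le C\delta^{d+1}|Q| .
\]
For small $\tau$ we have $|O|^{1/2}\le\delta$, and $2Q\subset U'$ whenever $Q$ meets $K$.

For such $Q$ we apply Lemma \ref{Ls} in the interior of $2Q$, at the scale $\ell_Q=\delta l_Q$, with a cut-off equal to one on $Q$ and supported in $\frac32Q$. Let $\cA_Q$ be the corresponding quantity $\cA$. On $Q$ we have $|\omega_{\ell_Q}*\cF|\le C\ell_Q^{-d}\cA_Q$. Therefore
\begin{align*}
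\int_{\cB'\cap Q}\Pi&\le\int_Q|P|+\int_{\cB'\cap Q}|\omega_{\ell_Q}*\cF|+\int_Q|\cF-\omega_{\ell_Q}*\cF|\\
&\le\int_Q|P|+C\delta\cA_Q+C\|\EE\|_{L^1(2Q)}^{1/3}\cA_Q^{2/3}+C\int_{2Q}r_O|\vg| .
\end{align*}
Now $\sum_Q\cA_Q\le C\cA_I$ and $\int_O|P|\le\delta\cA_I$. Since $M\one_\cB\le\delta+\one_{\cB'}$, summing over $Q$ gives
\begin{equation}\label{nearI}
\int_K\Pi\,M\one_\cB\le C\delta\cA_I+C\|\EE\|_{L^1(U')}^{1/3}\cA_I^{2/3}+C\int r_O|\vg| .
\end{equation}
The functions $r_O$ and $r_O\circ Y(s+\tau,\cdot)^{-1}$ vanish outside sets of measure at most $C|O|$, and their $H^1$ norms are at most $C|O|^{1/2}$. By \eqref{mform} at the two ends of $I$, and by \eqref{bad},
\[
\sum_I\int r_{O_I}|\vg_I|\le C\sum_I\eta(C|O_I|)^{1/2}|O_I|^{1/2}\le C_\delta\,\eta(C_\delta\tau)^{1/2},
\]
where $C_\delta$ depends on $\delta$ but not on the other parameters. This is at most $\delta$ for small $\tau$. Now \eqref{near} follows from \eqref{AI}, \eqref{EI}, \eqref{nearI} and H\"older's inequality.

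\medskip\noindent\emph{Step 3: freezing $Z$ in time.} Put
\[
e(t,a)=\min\big\{1,\ |Z(t,X(t,a))\det\nabla X(t,a)-Z(s,a)|\big\}.
\]
Let $Z^\ep=\omega_\ep*Z$. Then $r^\ep=\pt Z^\ep+\Div(Z^\ep\vu)$ tends to zero in $L^1$ as $\ep\to0$. Integrating along the flow $X$ of $\vv$, we get
\[
\|e(t)\|_{L^1}\le2\sup_{t'}\|(Z-Z^\ep)(t')\|_{L^1}+\int_I\|r^\ep+\Div(Z^\ep(\vv-\vu))\|_{L^1}\dd t' .
\]
Letting first $\vv\to\vu$ and then $\ep\to0$, we see that $e\to0$ in $L^1(I\times\R^d)$ as $\vv\to\vu$. The maps $Y(t,\cdot)$ are uniformly bi-Lipschitz and $F$ is a fixed integrable function. So the functions $\widehat F$ are equi-integrable as $\vv$ varies, and we can choose $\vv$ such that
\begin{equation}\label{ee}
\sum_I\int_I\int_K|\widehat F|\,(e+\om*e)\le\delta .
\end{equation}

By Lemma \ref{Lf}(b), $|\widehat Z-Z(s)|\le C\delta+\one_\cB+e$. By Lemma \ref{Lf}(a),
\[
\big|\om(Y(t,a)-Y(t,b))\det\nabla Y(t,b)-\om(a-b)\big|\le C\delta\ell^{-d}\one_{\{|a-b|\le2\ell\}},
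\]
so $|\widehat{\om*Z}-\om*\widehat Z|\le C\delta$. Hence the time-independent function $f=\chi\,(Z(s)-\om*Z(s))$ satisfies
\[
\big|\widehat\chi\,(\widehat Z-\widehat{\om*Z})\det\nabla Y-f\big|\le C\one_K\big(\delta+M\one_\cB+e+\om*e\big).
\]
We multiply by $|\widehat F|\le\widehat\pi+|\widehat q|$ and integrate. Using \eqref{AI}, \eqref{near}, \eqref{ee} and $\|M\one_\cB\|_{L^2}\le C|\cB|^{1/2}\le C\delta$, we find
\[
\Big|\int_0^{t_*}\!\!\!\int\chi F(Z-\om*Z)-\sum_I\int\cF_If_I\Big|\le C\delta^{1/3}N .
\]

Finally, $\int\cF f=\int Z(s)\,\big(\chi\cF-\om*(\chi\cF)\big)$. Lemma \ref{Ls} in $U'$, together with \eqref{AI} and \eqref{EI}, gives
\[
\sum_I\Big|\int\cF_If_I\Big|\le\sum_I\Big(\int\chi|\cF_I-\om*\cF_I|+C\ell\cA_I\Big)\le C\Big(\delta^{1/3}N+\frac\ell\tau+\ell N\Big).
\]
For $\ell\le\delta\tau$ this is at most $C\delta^{1/3}N$.
\end{proof}

We shall apply Proposition \ref{Pk} together with the decomposition
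\begin{equation}\label{split}
F_n(Z_n-\om*Z_n)=\pi_n(1-\om*Z_n)-\pi_n(1-Z_n)+q_n(Z_n-\om*Z_n).
\end{equation}
The first term on the right is nonnegative. By (A3), $\int_0^T\!\int_U\pi_n(1-Z_n)\le o(1)+(1-z)N_n$ for every $z<1$, so the second term contributes $o(N_n)$. The third term is bounded in $L^2(Q_T)$.

\subsection{The bound on the pressure}

By \eqref{data}, $\int Z_0<|\Omega|$. Fix $\chi\in C_c^\infty(\Omega)$ with $0\le\chi\le1$ and $\int\chi>\int Z_0$. Let $U\Subset\Omega$ be any open set containing $\supp\chi$. We show that $N_n$ is bounded.

Suppose that $N_n\to\infty$ along a subsequence. Let $\varphi\in C_c^\infty(\Omega)$ and $c_\varphi=\int\varphi/\int\chi$. Since $\Omega$ is connected, $\varphi-c_\varphi\chi=\Div\Psi$ for some $\Psi\in C_c^\infty(\Omega;\R^d)$. Testing \eqref{momn} with $\beta(t)\Psi(x)$, where $\beta\in C^\infty[0,T]$, gives
\[
\Big|\int_{Q_T}\beta\,(\varphi-c_\varphi\chi)\,\pi_n\Big|\le C(\beta,\varphi).
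\]
So $\pi_n/N_n$ has bounded mass on compact subsets of $[0,T]\times\Omega$. A subsequence converges to a measure of the form $\varsigma({\rm d}t)\otimes{\rm d}x$. Taking $\varphi\ge\one_U$ shows that $\varsigma\ne0$. Proposition \ref{Pk} and \eqref{split} now give
\[
0=\lim_{\ell\to0}\int_{[0,T]}\int\chi\,(1-\om*Z)\dd x\dd\varsigma\ge\varsigma([0,T])\Big(\int\chi-\int Z_0\Big)>0,
\]
a contradiction. As $U$ is arbitrary,
\begin{equation}\label{pib}
\sup_n\int_0^T\!\!\int_K\pi_n<\infty\qquad\text{for every compact }K\subset\Omega .
\end{equation}
Along a subsequence, $\pi_n$ converges to a nonnegative Radon measure $\pi$ on $[0,T]\times\Omega$.

\subsection{Strong convergence of $Z_n$}

We may assume that $q_n$, $q_nZ_n$ and $Z_n\Div\vu_n$ converge weakly in $L^2(Q_T)$. We follow Lions \cite{Li}, with a Gronwall argument for the non-monotone part as in \cite{Fe}. By renormalization, $\int Z_n\log Z_n$ has time derivative $-\int Z_n\Div\vu_n$, and likewise for $Z$. Therefore
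\[
\mathcal D(t):=\lim_n\int(Z_n\log Z_n-Z\log Z)(t)=-\lim_n\int_0^t\!\!\int(Z_n-Z)\Div\vu_n .
\]
The function $z\log z-z^2/2$ is convex on $[0,1]$, and $Z_n(t)\rightharpoonup Z(t)$. Hence
\begin{equation}\label{conv}
\limsup_n\|Z_n(t)-Z(t)\|_{L^2}^2\le2\mathcal D(t).
\end{equation}
Proposition \ref{Pk}, \eqref{split} and \eqref{pib} imply $\lim_n\int_0^t\!\int\chi\,q_n(Z_n-Z)\le0$ for every cut-off $\chi$. The $L^2$ bound on $q_n$ allows us to let $\chi\uparrow1$. Using \eqref{freeze} and then \eqref{P}, we obtain
\begin{align*}
\nu\mathcal D(t)&\le-\lim_n\int_0^t\!\!\int p_n(Z_n-Z)\\
&=-\lim_n\int_0^t\!\!\int\big(p(Z_n,\vrs)-p(Z,\vrs)\big)(Z_n-Z)\le2L\int_0^t\mathcal D .
\end{align*}
Thus $\mathcal D=0$, and $Z_n\to Z$ in $L^2(Q_T)$ by \eqref{conv}.

It follows that the last term of \eqref{split} tends to zero in $L^1(Q_T)$ when $n\to\infty$ and then $\ell\to0$. Proposition \ref{Pk} with $t_*=T$ becomes $\int\chi(1-\om*Z)\dd\pi\to0$, which is \eqref{compl}.

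\section{Recovery of the two-phase system}\label{S4}

\begin{proof}[Proof of Theorem \ref{T2}]
Put $\vr=Z\vrs$ and $\vr^{(k)}=Z\min\{\vrs,k\}$. By \eqref{freeze} and the strong convergence of $Z_n$,
\begin{equation}\label{strong}
p_n\to p(Z,\vrs),\quad H(Z_n,\vrs_n)\to H(Z,\vrs),\quad Z_n\min\{\vrs_n,k\}\to\vr^{(k)}\quad\text{in }L^1(Q_T).
\end{equation}
The mass of $\{\vrs_n>k\}$ is conserved, and tends to zero as $k\to\infty$ uniformly in $n$. Each $\vr^{(k)}$ solves the continuity equation. Hence $\vr^{(k)}\to\vr$ in $C([0,T];L^1)$, and $\vr_n\to\vr$ in $L^1(Q_T)$. By Fatou's lemma, $\vr(t)$ satisfies \eqref{form} for a.e. $t$.

Since $\sqrt{\vr_n}\to\sqrt\vr$ in $L^2(Q_T)$, (A2) shows that $\sqrt{\vr_n}\vu_n$ and $\sqrt{\vr_n}\vw_n$ both converge weakly in $L^2(Q_T)$ to $\sqrt\vr\,\vu$. So $\vr|\vu|^2\in L^\infty(0,T;L^1)$ and $\vm_n\rightharpoonup\vr\vu$ in $L^1(Q_T)$. Letting $k\to\infty$ in the equation for $\vr^{(k)}$ gives the continuity equation for $\vr$.

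We turn to the convective term. Let $\varphi\in C_c^\infty([0,T)\times\Omega)$ and ${\bf f}_n=\varphi\vu_n$. Since $|\{\vr_n(t)>k\}|\le C/k$, inequality \eqref{form} gives $\int\vr_nv^2\le k\|v\|_{L^2}^2+\eta(C/k)\|v\|_{H^1}^2$. Hence
\[
\int_{Q_T}|\vm_n|\,|{\bf f}_n-\om*{\bf f}_n|\le C\big(k\ell^2+\eta(C/k)\big)^{1/2},
\]
and the same holds for the limit functions. For fixed small $\ell$, \eqref{momn} and \eqref{pib} show that $\om*\vm_n$ is bounded in $L^\infty\cap W^{1,1}$ near $\supp\varphi$. It therefore converges strongly in $L^2$ there, and
\[
\int_{Q_T}\vm_n\otimes(\om*{\bf f}_n)\to\int_{Q_T}\vr\vu\otimes\big(\om*(\varphi\vu)\big).
\]
Letting $\ell\to0$ and then $k\to\infty$, we get $\int\varphi\,\vm_n\otimes\vu_n\to\int\varphi\,\vr\vu\otimes\vu$. We can now pass to the limit in \eqref{momn}, which gives (iii).

For $j\ge2$ the chain rule gives $\pt Z^j+\Div(Z^j\vu)+(j-1)Z^j\Div\vu=0$. Dividing by $j$ and letting $j\to\infty$, we obtain $\one_{\{Z=1\}}\Div\vu=0$, as in \cite{LM}. The properties of $\vrs$ and the relation \eqref{compl} were established in Section \ref{S3}.
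\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
The sequence of Proposition \ref{Pex} satisfies \eqref{tailn} because of \eqref{tail}. Theorem \ref{T2} gives a weak solution, and the bounds on $\vrs$ were shown in Section \ref{S31}. We integrate \eqref{enn} against a bounded nonnegative function of time. Then \eqref{strong} and weak lower semicontinuity give \eqref{energy}.

Suppose that $\Omega$ is Lipschitz. Cover $\partial\Omega$ by finitely many open cylinders in which $\Omega=\{x\cdot{\bf e}_j>g_j(x)\}$. Here ${\bf e}_j$ is a unit vector, and $g_j$ is Lipschitz and constant in the direction ${\bf e}_j$. Take smooth $\chi_j$ supported in these cylinders, with $\sum_j\chi_j=1$ near $\partial\Omega$. The field
\[
\Psi=\sum_j\chi_j\,(x\cdot{\bf e}_j-g_j)\,{\bf e}_j
\]
is Lipschitz on $\overline\Omega$ and vanishes on $\partial\Omega$. It satisfies $\Div\Psi\ge1/2$ a.e. in $\Omega\setminus K$, for some compact $K\subset\Omega$. It is admissible in \eqref{momn}, since it is a limit of compactly supported Lipschitz fields whose gradients converge boundedly a.e. We obtain
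\[
\int_0^T\!\!\int_{\Omega\setminus K}\pi_n\le C+C\int_0^T\!\!\int_K\pi_n .
\]
By \eqref{pib}, $\pi$ is finite.
\end{proof}

\section{An example at the critical exponent}\label{S5}

We prove Theorem \ref{T3}. A small heavy cluster travels rapidly on a sphere, and its centrifugal force balances a jump of the pressure. The cluster disappears in the limit, while the jump remains.

Let $\vrs_0=1$ and $\vm_0=0$. Let $Z_0=1/4$ for $|x|<1$ and $Z_0=1/2$ for $1<|x|<2$. In $\Omega$ we have $\nabla p(Z_0)=\kappa\,x\,\varsigma$, where $\kappa>0$ and $\varsigma$ is the uniform probability measure on the unit sphere.

\medskip\noindent\emph{The cluster.} Fix $\ep'\in(0,1)$, and let $r_n\to0$ be chosen below. Put $c_n=r_n^{d-2}$ if $d\ge3$, and $c_n=1/|\log r_n|$ if $d=2$. There are Lipschitz functions $\phi_n$, equal to $1$ on $B(0,r_n)$ and to $0$ outside $B(0,\sqrt{r_n})$, with $\|\nabla\phi_n\|_{L^2}^2\le Cc_n$. The cluster will have mass $\mathfrak m_n=\ep'c_n$ and angular speed $\Lambda_n=(\kappa/\mathfrak m_n)^{1/2}$.

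As $SO(d)$ is compact and connected, there are smooth paths $\mathcal R_n:[0,T]\to SO(d)$ such that ${\rm d}t\,\delta_{\mathcal R_n(t)}$ converges weakly to the product of ${\rm d}t$ and the Haar measure. Put
\[
{\bf y}_n(t)=\mathcal R_n(t)(\cos\Lambda_nt,\sin\Lambda_nt,0,\dots,0).
\]
Given $\mathcal R_n$, we take $r_n$ so small, and hence $\Lambda_n$ so large, that
\begin{equation}\label{curve}
|\dot{\bf y}_n|\le2\Lambda_n,\qquad\mathfrak m_n\ddot{\bf y}_n+\kappa{\bf y}_n\to0\ \text{ uniformly},\qquad{\rm d}t\,\delta_{{\bf y}_n(t)}\rightharpoonup{\rm d}t\otimes\varsigma .
\end{equation}

Let $B_n(t)=B({\bf y}_n(t),r_n)$ and $S_n=\{\,||x|-1|\le\sqrt{r_n}\,\}$. Define $\pi_n=0$ and
\[
\vu_n=\dot{\bf y}_n\,\phi_n(x-{\bf y}_n),\qquad Z_n=Z_0\one_{\Omega\setminus S_n}+\tfrac12\one_{B_n(t)} .
\]
Let $\vrs_n=k_n:=2\mathfrak m_n/|B_n|$ on $B_n(t)$, and $\vrs_n=1$ elsewhere. The flow of $\vu_n$ translates the ball and fixes $\Omega\setminus S_n$, so (A1) holds. Also $\|\nabla\vu_n\|_{L^2}^2\le C\kappa/\ep'$ and $\int\vr_n|\vu_n|^2\le4\kappa$. For $k\ge2$,
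\[
\vartheta(k)\int_{\{\vrs_n>k\}}\vr_n\le\vartheta(k_n)\,\mathfrak m_n\le C(d)\,\ep',
\]
which is at most $\ep$ for a suitable $\ep'$.

\medskip\noindent\emph{The momentum equation.} The measures
\[
{\bf f}_n:=\pt(\vr_n\vu_n)+\Div(\vr_n\vu_n\otimes\vu_n)+\nabla p(Z_0)=\mathfrak m_n\ddot{\bf y}_n\frac{\one_{B_n(t)}}{|B_n|}+\kappa\,x\,\varsigma
\]
have total variation bounded uniformly in $n$ and $t$. By \eqref{curve}, $\int_0^t{\bf f}_n\rightharpoonup0$ for each $t$. For fixed $\ell$, the Arzel\`a--Ascoli theorem then gives $\int_0^t\om*{\bf f}_n\to0$ uniformly. Choose $\ell_n\to0$ so slowly that $\ell_n^{-d}|S_n|\to0$ and
\[
{\bf h}_n:=-\one_{\Omega\setminus S_n}\int_0^t\omega_{\ell_n}*{\bf f}_n\to0\quad\text{uniformly}.
\]
Put $\vw_n=\vu_n+{\bf h}_n/Z_0$. Then (A2) and (A3) hold, $\vm_n=\vr_n\vu_n+{\bf h}_n$, and $\vm_n(0)\to0$ in $L^1$. Since ${\bf h}_n\otimes\vu_n=0$,
\[
\pt\vm_n+\Div(\vm_n\otimes\vu_n)+\nabla p(Z_0)=({\bf f}_n-\omega_{\ell_n}*{\bf f}_n)+\one_{S_n}\,\omega_{\ell_n}*{\bf f}_n\quad\text{in }Q_T .
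\]
By \eqref{Gam}, the first term on the right is the divergence of a tensor with $L^1$ norm $O(\ell_n)$. The second tends to zero in $L^1(Q_T)$, so it is also the divergence of a tensor tending to zero in $L^1(Q_T)$. Finally, $\vS(\vu_n)$ and $p_n-p(Z_0)$ are bounded in $L^2$ and supported in $S_n$, so they tend to zero in $L^1$. Thus (A4) holds.

\medskip\noindent\emph{The limit.} We have $Z_n\to Z_0$ and $\vr_n\to\vr_0$ in $L^1(Q_T)$, and $\vu_n\rightharpoonup0$. Suppose that these limits belonged to a weak solution. Since $Z_0\le1/2$, \eqref{compl} would give $\pi=0$. The momentum equation would then reduce to $\nabla p(Z_0)=0$, which is false. This proves Theorem \ref{T3}. \qed

\end{document}
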